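\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\emph{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{outline}{Outline}

\begin{document}
\title[Lower semicontinuity of the ADM mass]{Lower semicontinuity of the ADM mass for initial data sets with several limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

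\begin{abstract}
Jauregui showed that the ADM mass cannot increase in a pointed $C^2$ limit of asymptotically flat $3$-manifolds with nonnegative scalar curvature and no compact minimal surfaces. We prove the same for the invariant mass $\sqrt{E^2-|P|^2}$ of general initial data sets obeying the dominant energy condition, in every dimension $n\geq 3$. The metrics need only converge locally uniformly, and the second fundamental forms locally in $L^p$ for some $p>n$. Moreover, if several sequences of base points drift apart, the inequality holds with the sum of the masses of all the limits. Examples show that equality occurs, that the ADM energy is not lower semicontinuous, and that the absence of apparent horizons cannot replace the hypothesis on minimal hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}
An asymptotically flat initial data set $(M,g,k)$ has an ADM energy $E$, a linear momentum $P$, and a mass $m=\sqrt{E^2-|P|^2}$. These quantities are read off at infinity, whereas the limits that occur in variational and stability problems are local. If data $(M_i,g_i,k_i)$ obeying the dominant energy condition converge in a pointed sense to $(N,h,\kappa)$, one would nevertheless like to know that
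\begin{equation}
\label{eqn_lsc}
m(N,h,\kappa)\leq\liminf_{i\to\infty}m(M_i,g_i,k_i).
\end{equation}

For $k_i=0$ the energy condition means nonnegative scalar curvature. In this case Jauregui \cite{J1} proved (\ref{eqn_lsc}) for $n=3$ and pointed $C^2$ Cheeger--Gromov convergence, assuming that the $M_i$ contain no compact minimal surfaces. He later treated $3\leq n\leq7$ when the limit is asymptotically Schwarzschild \cite{J2}. In dimension three, Jauregui and Lee weakened the convergence to $C^0$ \cite{JL1} and, under a uniform isoperimetric bound, to intrinsic flat volume convergence \cite{JL2}.

These results concern time-symmetric data and one limit at a time. A sequence may, however, split into several systems that recede from one another, each visible from its own base points. Our main result accounts for all of them, for general $k_i$ and in all dimensions. The definitions are in section \ref{sec_main}.

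\begin{thm}
\label{thm_main}
Let $p>n\geq3$, and let $(M_i,g_i,k_i)$ be asymptotically flat $n$-dimensional initial data sets obeying the dominant energy condition. For each $\ell$ in a finite or countable set, suppose that $(M_i,g_i,k_i,q_i^\ell)$ converges in the pointed $C^0\times L^p$ sense to an asymptotically flat initial data set $(N_\ell,h_\ell,\kappa_\ell,q^\ell)$, and that $\dist(q_i^\ell,q_i^{\ell'})\to\infty$ for $\ell\neq\ell'$. Assume that no $(M_i,g_i)$ contains a compact minimal hypersurface\footnote{For $n\geq8$, a minimal hypersurface may have a closed singular set of dimension at most $n-8$.} or, more generally, that each sequence $\{q_i^\ell\}_i$ is exposed. Then
\begin{equation}
\label{eqn_sum}
\sum_\ell m(N_\ell,h_\ell,\kappa_\ell)\leq\liminf_{i\to\infty}m(M_i,g_i,k_i).
\end{equation}
\end{thm}

Base points are \emph{exposed} if large balls about them cannot be enclosed by hypersurfaces of bounded area (Definition \ref{def_exposed}). This condition permits horizons. With one limit and $k_i=0$, Theorem \ref{thm_main} contains the theorems of \cite{J1,J2} quoted above, and the case of \cite{JL1} in which there is no boundary and the limit is asymptotically flat in the usual smooth sense. The papers \cite{JL1,JL2} also allow rough limits, measured by the isoperimetric mass; we do not treat such limits, nor intrinsic flat convergence. To our knowledge, (\ref{eqn_lsc}) for $k_i\neq0$ and (\ref{eqn_sum}) for more than one limit are both new even for smooth convergence in dimension three.

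One motivation is Bartnik's mass minimization problem, discussed in \cite{J1}. A minimizing sequence may split, and (\ref{eqn_sum}) is the energy inequality that a concentration-compactness argument requires. In Newtonian gravity it would follow from Fatou's lemma. In general relativity the mass is not the integral of a density: vacuum regions contribute to it, and binding energy is subtracted from it. We handle the first effect by a surgery that trades the mass of each limit for matter. For the second we prove the following estimate, in which $\mu$ and $J$ are the energy and momentum densities and $\omega$ is the area of the unit $(n-1)$-sphere.

\begin{thm}
\label{thm_rest}
Let $(M,g,k)$ be an asymptotically flat initial data set of dimension $n\geq3$ obeying the dominant energy condition. For every $m'>m(M,g,k)$ and $\epsilon\in(0,\frac12)$ there is a compact region $Z\subset M$ with smooth boundary, possibly empty, such that
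$$|\partial Z|\leq C(n)\left(\frac{m'}{\epsilon^2}\right)^{\frac{n-1}{n-2}}\qquad\text{and}\qquad \frac{(1-\epsilon)^2}{(n-1)\omega}\int_{M\sm Z}\sqrt{\mu^2-|J|^2}\,dV\leq m'.$$
\end{thm}

As observed in \cite{J1}, any proof of lower semicontinuity must involve the positivity of mass. The only result of this kind that we use is the positive energy theorem. It is due to Schoen and Yau for $n=3$ \cite{SY} and to Eichmair for $n\leq7$ \cite{E2}. For $n\geq8$ we rely on the recent preprints of Brendle and Wang \cite{BW1,BW2}; see also \cite{HKLZ}. In contrast to \cite{J1,J2,JL1,JL2}, we use neither inverse mean curvature flow nor a Penrose inequality.

\begin{outline}
Section \ref{sec_examples} contains three examples on the sharpness of the theorems. Section \ref{sec_main} gives the definitions and deduces Theorem \ref{thm_main} from Theorem \ref{thm_rest} and the surgery. We prove Theorem \ref{thm_rest} in section \ref{sec_rest} and carry out the surgery in section \ref{sec_fill}.
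\end{outline}

\section{Examples}
\label{sec_examples}
Examples 1 and 4 of \cite{J1} show that neither the energy condition nor the assumption in the next-to-last sentence of Theorem \ref{thm_main} can be dropped. The examples below concern the new features of the theorem.

\step{Example 1 (Receding bodies):} Take finitely many smooth superharmonic functions $U_\ell>0$ on $\R^n$ that equal $\frac{m_\ell}{2}|x|^{2-n}$ outside a ball, and points $q_i^\ell$ that drift apart. Let
$$g_i=w_i^{\frac4{n-2}}\delta,\qquad k_i=0,\qquad w_i=1+\sum_\ell U_\ell(x-q_i^\ell).$$
The base points are exposed because $g_i\geq\delta$. The limit at $q_i^\ell$ has mass $m_\ell$, and $g_i$ has mass $\sum m_\ell$. Thus equality holds in (\ref{eqn_sum}). In this example $\int\mu\,dV$ exceeds $(n-1)\omega\sum m_\ell$ by a positive multiple of $\int|\partial w_i|^2dx$, which becomes arbitrarily large when the bodies are concentrated. So $Z$ cannot be omitted from Theorem \ref{thm_rest}.

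\step{Example 2 (A boost undone at infinity):} Begin with a single rotationally symmetric body of mass $m$ as above, diffuse enough that the coordinate spheres are strictly mean convex. Outside a ball it is the slice $t=0$ of a Schwarzschild spacetime. Let $\chi$ be a smooth function that vanishes near this ball and equals $1$ near infinity, and deform the slice to
$$t=\epsilon x^1\chi(x)\big(1-\chi(x/i)\big).$$
For small $\epsilon>0$ the spheres stay mean convex, so there are no compact minimal hypersurfaces. Each of these data sets has energy $m$. Their smooth pointed limit has a boosted end, of energy $m/\sqrt{1-\epsilon^2}$. Hence the ADM energy is not lower semicontinuous.

\step{Example 3 (Hidden regions without apparent horizons):} It is natural to ask whether one may exclude apparent horizons, that is, closed hypersurfaces $\Sigma$ with $\theta^+=0$ or $\theta^-=0$, in place of minimal hypersurfaces. Here $\theta^\pm=H\pm\tr_\Sigma k$. The answer is no.

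Write a rotationally symmetric metric on $\R^n$ as $e^{2\varphi(t)}(dt^2+g_S)$, with $g_S$ the round metric, and let $\psi=\varphi'$. Then
$$\tfrac12e^{2\varphi}\Scal=(n-1)\left(\tfrac{n-2}2(1-\psi^2)-\psi'\right).$$
Fix such a manifold $(N,h)$, asymptotically flat with $\Scal\geq0$, positive mass, and $\frac34\leq\psi\leq1$. Change $\psi$ on $\{t>i\}$ so that it descends to $-\epsilon^2/2n$, stays there on a long interval, and rises again to join a Schwarzschild profile. This can be done with $\Scal\geq0$ everywhere and $|\psi'|\leq\frac18$ on $\{\psi\leq\frac12\}$. Lengthening the interval scales down the end, so we may arrange that the new metric $g_i$ has mass less than $1/i$.

Let $y$ be the restriction of $x^1$ to the unit sphere. Let $\zeta$ be a fixed smooth function of $\psi$, equal to $1$ for $\psi\leq\frac14$ and to $0$ for $\psi\geq\frac12$, regarded as a function of $t$. Put
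$$k_i=e^\varphi K,\qquad K=\epsilon\zeta\left(y\,g_S-\tfrac12(dt\otimes dy+dy\otimes dt)\right).$$
On the support of $K$ we have $e^{2\varphi}\Scal\geq1$, and $K$ is $O(\epsilon)$ in $C^1$ on the cylinder. So the dominant energy condition holds for small $\epsilon$. For each choice of sign, the graphs
$$t=t_0\mp\epsilon\zeta(t_0)y+\frac{\epsilon^2\zeta(t_0)^2}{2n}y^2,\qquad t_0\in\R,$$
foliate $\R^n\sm\{0\}$. If $H_0$ and $\nu$ are the mean curvature and normal of a leaf in the cylinder, then $e^\varphi\theta^\pm=H_0\pm\tr_\Sigma K+(n-1)\psi\,dt(\nu)$. On a leaf in $\{\psi\leq\frac14\}$,
\begin{align*}
H_0&=\mp\epsilon(n-1)y+\epsilon^2\left(y^2-\tfrac1n\right)+O(\epsilon^3),\\
\pm\tr_\Sigma K&=\pm\epsilon(n-1)y+\epsilon^2(1-y^2)+O(\epsilon^3),
\end{align*}
so $e^\varphi\theta^\pm\geq\frac{n-1}{2n}\epsilon^2-O(\epsilon^3)>0$. On the other leaves $\psi\geq\frac15$, and again $\theta^\pm>0$. Touching a closed hypersurface from outside by a leaf shows that it has $\theta^+>0$ somewhere and $\theta^->0$ somewhere. Thus $(\R^n,g_i,k_i)$ has no apparent horizon. Its mass tends to zero, yet it converges smoothly to $(N,h,0)$.

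\section{Lower semicontinuity for pointed $C^0\times L^p$ convergence}
\label{sec_main}
Throughout, $c_n=(n-1)\omega$ and $a=\frac{2(n-1)}{n-2}$. An initial data set $(M,g,k)$ is a smooth, connected, complete Riemannian $n$-manifold without boundary, together with a smooth symmetric $2$-tensor $k$. We write
$$\pi=k-(\tr k)g,\quad Q(k)=(\tr k)^2-|k|^2,\quad \mu=\tfrac12(\Scal_g+Q(k)),\quad J=\Div\pi.$$
The \textbf{dominant energy condition} (DEC) is $\mu\geq|J|$. When it holds we set $\rho=\sqrt{\mu^2-|J|^2}$.

\begin{definition}
An initial data set is \textbf{asymptotically flat} if $\mu$ and $J$ are integrable and the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^n$, with
\begin{equation}
\label{eqn_decay}
|g-\delta|+|x||\partial g|+|x|^2|\partial^2g|+|x||k|+|x|^2|\partial k|\leq C|x|^{-\tau}
\end{equation}
for some $\tau>\frac{n-2}2$.
\end{definition}

We always decrease $\tau$ so that $\tau<n-2$. Let $S_r=\{|x|=r\}$, and let $M(r)$ be the compact region that it bounds. The energy and momentum are
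$$E=\frac1{2c_n}\lim_{r\to\infty}\int_{S_r}(\partial_jg_{jl}-\partial_lg_{jj})\frac{x^l}r\,dA,\qquad P_j=\frac1{c_n}\lim_{r\to\infty}\int_{S_r}\pi_{jl}\frac{x^l}r\,dA.$$
We put $m=\sqrt{E^2-|P|^2}$ if $E\geq|P|$. Since no energy condition is imposed on the limits, we also agree that $m=0$ if $E<|P|$.

\begin{definition}
The sequence $(M_i,g_i,k_i,q_i)$ converges to $(N,h,\kappa,q)$ in the \textbf{pointed $C^0\times L^p$ sense} if there are open sets $\Omega_i$ exhausting $N$ and smooth embeddings $\Phi_i:\Omega_i\to M_i$ with $\Phi_i(q)=q_i$ such that, on each compact set, $\Phi_i^*g_i\to h$ uniformly and $\Phi_i^*k_i\to\kappa$ in $L^p$.\footnote{The definition in \cite{J1} does not require $\Phi_i(q)=q_i$. A diagonal argument and a change of base points bring it to this form.}
\end{definition}

We use $\Phi_i$ to regard compact subsets of $N$ as subsets of $M_i$.

\begin{definition}
\label{def_exposed}
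For a bounded set $\Omega\subset M_i$, let $\cA_i(\Omega)$ be the infimum of the $g_i$-perimeters of the bounded sets containing $\Omega$. The points $q_i\in M_i$ are \textbf{exposed} if $\lim_{r\to\infty}\liminf_{i\to\infty}\cA_i(B_r(q_i))=\infty$.
\end{definition}

If the pointed limit $N$ is asymptotically flat, this is equivalent to
\begin{equation}
\label{eqn_exposed}
\lim_{R\to\infty}\liminf_{i\to\infty}\cA_i(N(R))=\infty.
\end{equation}
The next lemma is a variant of the arguments on minimal enclosures in \cite{J1,JL1}.

\begin{lemma}
\label{lemma_exposed}
If the pointed $C^0\times L^p$ limit is asymptotically flat and no $(M_i,g_i)$ contains a compact minimal hypersurface, then the base points are exposed.
\end{lemma}

\begin{proof}
Take $R$ and then $i$ so large that $\frac12\delta\leq g_i\leq2\delta$ for $R/2\leq|x|\leq2R$. The large coordinate spheres of $M_i$ are mean convex, so $\cA_i(N(R))$ is attained by a set $G$. If $\partial G$ missed $S_R$, it would be a compact minimal hypersurface. So there is a point $x_0\in\partial G\cap S_R$. For $r\leq R/2$, let $V(r)>0$ be the volume of $B_r(x_0)\sm G$, using Euclidean balls. Comparison with $G\cup B_r(x_0)$ and the isoperimetric inequality give $V^{(n-1)/n}\leq CV'$ almost everywhere, so $V(r)\geq cr^n$. Since $G\supset N(R)$, both $G$ and its complement fill a definite fraction of $B_{R/2}(x_0)$. The relative isoperimetric inequality now gives $\cA_i(N(R))\geq c(n)R^{n-1}$.
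\end{proof}

Besides Theorem \ref{thm_rest}, the proof needs the following surgery. Fix a smooth radial function $\phi\geq0$ with compact support in $\{1<|x|<4\}$ and integral $1$. Let $\phi_R(x)=R^{-n}\phi(x/R)$ and $A_R=\{R<|x|<4R\}$.

\begin{prop}
\label{prop_fill}
Suppose that data $(M_i,g_i,k_i,q_i)$ obeying the DEC converge in the pointed $C^0\times L^p$ sense, $p>n$, to an asymptotically flat $(N,h,\kappa,q)$. Let $0<m_0<m(N,h,\kappa)$. For every sufficiently large $R$ there is $R_*>4R$ such that, for all sufficiently large $i$, one can replace $N(R)\subset M_i$ by another compact manifold with the same boundary, and alter the data on $\{R\leq|x|\leq R_*\}$, so that:
\begin{enumerate}[(i)]
\item the result is a smooth initial data set obeying the DEC;
\item on $\{R\leq|x|\leq R_*\}$ the new metric lies between $\frac12g_i$ and $2g_i$;
\item the new data satisfy $\rho\,dV\geq c_nm_0\phi_R\,dx$ on $A_R$.
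\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lemma_exposed} we may assume that the base points are exposed. It is enough to consider finitely many limits $N_1,\dots,N_d$, all of positive mass, and to suppose that the right side of (\ref{eqn_sum}) is finite. Fix a larger number $m'$ and pass to a subsequence with $m(M_i,g_i,k_i)<m'$. Fix $\epsilon\in(0,\frac12)$ and numbers $0<m_\ell<m(N_\ell,h_\ell,\kappa_\ell)$.

Take $R$ large, and then $i$ large. The regions affected by Proposition \ref{prop_fill} for the various $\ell$ are disjoint, so we can perform all $d$ surgeries, with $m_0=m_\ell$. This does not change the mass. Theorem \ref{thm_rest} gives a region $Z$ in the new manifold with $|\partial Z|\leq C_*$, where $C_*$ is independent of $R$ and $i$.

On the annulus $A_R^\ell\subset N_\ell$ the new metric is within a factor of $4$ of $\delta$. By the scale-invariant relative isoperimetric inequality, one of the sets $A_R^\ell\cap Z$ and $A_R^\ell\sm Z$ has volume at most $C(n)C_*^{n/(n-1)}$. Call it the small part. As $R$ is large, the coarea formula gives $r_\ell\in(R,4R)$ such that $S_{r_\ell}$ is transverse to $\partial Z$ and meets the small part in area at most $1$.

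\step{Case 1:} For some $\ell$ the small part is $A_R^\ell\sm Z$. Let $G\subset M_i$ consist of the regions $N_\ell(r_\ell)$ for all such $\ell$, together with the portion of $Z$ outside all $d$ spheres $S_{r_\ell}$. By (ii), the $g_i$-perimeter of $G$ is at most $C(n)(C_*+d)$. But $G$ is bounded and contains some $N_\ell(R)$. For $R$ and then $i$ large, this contradicts (\ref{eqn_exposed}).

\step{Case 2:} For every $\ell$ the small part is $A_R^\ell\cap Z$. Since $\phi_R\leq CR^{-n}$, property (iii) and Theorem \ref{thm_rest} give
$$m'\geq(1-\epsilon)^2\left(1-CR^{-n}C_*^{\frac n{n-1}}\right)\sum_{\ell=1}^dm_\ell.$$
Let $R\to\infty$. As $\epsilon$, $m'$ and the $m_\ell$ were arbitrary, (\ref{eqn_sum}) follows.
\end{proof}

The remaining sections both use the following standard formulas. If $w>0$ and $K$ is a symmetric $2$-tensor, then the data $\tilde g=w^{4/(n-2)}g$, $\tilde k=w^{2/(n-2)}K$ satisfy
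\begin{equation}
\label{eqn_conf}
w^{\frac4{n-2}}\tilde\mu=\mu(g,K)-a\frac{\Delta w}w,\qquad w^{\frac2{n-2}}\tilde J=J(g,K)+a\frac{K(\nabla w)}w.
\end{equation}
The $g$-norm of the second expression is $w^{4/(n-2)}|\tilde J|_{\tilde g}$. Mean curvature transforms by $\tilde H=w^{-n/(n-2)}(Hw+a\partial_\nu w)$.

Suppose that $K=\frac\sigma{n-1}g$ and $w=u^{(n-2)/(n-1)}$ for functions $\sigma$ and $u$. Then the right sides of (\ref{eqn_conf}) are
$$\frac{\Scal_g}2+\frac{n\sigma^2}{2(n-1)}-\frac{2\Delta u}u+\frac{2|du|^2}{(n-1)u^2}\qquad\text{and}\qquad-d\sigma+\frac{2\sigma\,du}{(n-1)u}.$$
Completing a square gives
\begin{equation}
\label{eqn_trace}
2u^{\frac4{n-1}}\big(\tilde\mu-|\tilde J|_{\tilde g}\big)\geq\Scal_g+\sigma^2-2|d\sigma|-\frac{4\Delta u}u.
\end{equation}

\section{The rest mass estimate}
\label{sec_rest}
We prove Theorem \ref{thm_rest} with solutions of the regularized Jang equation that grow linearly at infinity, the slope playing the role of a boost. As in \cite{BW2}, we keep the regularizing term and absorb it by the shielding idea of Lesourd, Unger and Yau \cite{LUY}. The choice of $Z$ follows the method of Dong and Song \cite{DS}. Allen, Bryden, Kazaras and Khuri \cite{ABKK} used that method on Jang graphs in dimension three. Wang and Zhang \cite{WZ} extended it to all dimensions for $k=0$, and the idea of using graphs of linear growth as coordinates is theirs.

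\subsection{Preliminaries}
We need the positive energy theorem only in the following form. For $n\geq4$ it is Theorem 1.1 of \cite{BW2}. For $n=3$ apply \cite{SY}, on the orientation cover if necessary.

\begin{thm}[\cite{SY,E2,BW2}]
\label{thm_PET}
Let $(M,g,k)$ be asymptotically flat with $\mu>|J|$ everywhere. Suppose that $k$ has compact support and $g=(1+\alpha|x|^{2-n})\delta+O(|x|^{1-n})$, with the corresponding decay for all derivatives of the error. Then $E\geq0$.
\end{thm}

Given data $(g,k)$ and a function $f$, set
$$W=\sqrt{1+|\nabla f|^2},\qquad\bar g=g+df^2,\qquad B=\frac{\nabla^2f}W-k,\qquad\Theta=\Theta[f]=\tr_{\bar g}B,$$
and $X=B(\nabla f/W,\cdot)$. Note that $dV_{\bar g}=W\,dV_g$ and $|df|_{\bar g}\leq1$. The Schoen--Yau identity \cite{SY}, in the form valid for every $f$ \cite{BK}, is
\begin{equation}
\label{eqn_SY}
\Scal_{\bar g}=2\left(\mu-\frac{J(\nabla f)}W\right)+|B|_{\bar g}^2+2|X|_{\bar g}^2-2\Div_{\bar g}X+\cD,
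\end{equation}
where $\cD=\Theta^2+2\Theta\tr_gk+2W^{-1}g(\nabla f,\nabla\Theta)$.

We use two facts about the equation $\Theta[f]=tf$ with $0<t<1$ \cite[Lemmas 2.1 and 2.2]{E1}. First, the Dirichlet problem on a smooth compact domain with boundary values $f_0$ is solvable if $k=0$ on the boundary and the boundary mean curvature exceeds $t|f_0|$. Second, on a geodesic ball of radius less than the injectivity radius, $|\nabla f|$ at the center is bounded in terms of the radius, the oscillation of $f$, and bounds for $t|f|$, $|k|$, $|\nabla k|$ and the curvature.

\subsection{Jang graphs of linear growth}
For $v\in\R^n$ let $e(v)=E\sqrt{1+|v|^2}-P\cdot v$. Then $\inf_ve(v)\leq m$.

\begin{prop}
\label{prop_jang}
Let $(M,g,k)$ be asymptotically flat and obey the DEC. Let $\mathcal S\subset\R^n$ be finite, and let $\epsilon>0$. There are smooth data $(g',k')$ on $M$, equal to $(\delta,0)$ near infinity, with $\frac12g\leq g'\leq2g$ and $|k'|_g\leq2|k|_g$, that have the following property.

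For each $v\in\mathcal S$ there are smooth functions $f$, $\sigma$ and $u>0$, with $f=v\cdot x$ and $\sigma=0$ near infinity and $u\to1$, such that, with $\bar g$ and $B$ formed from $(g',k',f)$, the data
$$\hat g=u^{\frac4{n-1}}\bar g,\qquad\hat k=\frac\sigma{n-1}u^{\frac2{n-1}}\bar g$$
are asymptotically flat, obey the DEC, and have zero momentum and energy $\hat E\geq0$. Moreover,
\begin{equation}
\label{eqn_jang}
c_n\hat E+\frac18\cE(u)+\int_M\rho\min(u,1)^2dV_g\leq c_n(e(v)+\epsilon),
\end{equation}
where $\rho$ belongs to $(g,k)$ and
$$\cE(u)=\int_M\left(|du|_{\bar g}^2+(|B|_{\bar g}^2+\sigma^2)u^2\right)dV_{\bar g}.$$
\end{prop}

\begin{proof}
We choose a large radius $\Lambda$, then a much larger radius $L$, then a small $t>0$. Constants $C$ are independent of all three, and $o(1)$ refers to $\Lambda\to\infty$.

\step{Part 1: Truncating the end.} Let $\chi$ be a smooth function on $\R^n$ equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. On the end, replace $(g,k)$ by $\big(\delta+\chi(x/\Lambda)(g-\delta),\,\chi(x/\Lambda)k\big)$. The bounds (\ref{eqn_decay}) persist uniformly in $\Lambda$. On $\mathcal R=\{\Lambda\leq|x|\leq2\Lambda\}$, the new densities $(\mu',J')$ are the divergences of the ADM integrands up to $O(\Lambda^{-2-2\tau})$. Since $2+2\tau>n$,
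\begin{equation}
\label{eqn_ring}
|\mu'|+|J'|\leq C\Lambda^{-2-\tau}\ \text{ on }\mathcal R,\qquad\int_{\mathcal R}(\mu',J')\,dx=-c_n(E,P)+o(1).
\end{equation}

Next we make the DEC strict on $M(\Lambda)$. This connected manifold with boundary carries a function $\psi$ without critical points. For a large constant $c$ and a still larger $c'$, the function $\varphi=c'-e^{c\psi}$ is positive and satisfies $-\Delta\varphi>|k(\nabla\varphi)|$ on $M(\Lambda)$. Extend it to a nonnegative function supported in $M(2\Lambda)$. Apply the conformal change (\ref{eqn_conf}) to the truncated data with $w=1+s\varphi$, where $s>0$ is so small that (\ref{eqn_decay}) and (\ref{eqn_ring}) persist. The result is $(g',k')$, and from now on $(\mu',J')$ and the Jang operator refer to it.

By (\ref{eqn_conf}) and the reverse Cauchy--Schwarz inequality, there is $\vartheta\in(0,\Lambda^{-n-2})$ such that every function $f$ satisfies
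\begin{equation}
\label{eqn_strict}
\left(\mu'-\frac{J'(\nabla f)}W\right)dV_{\bar g}\geq\rho\,dV_g+\vartheta\,dV_{\bar g}\qquad\text{on }M(\Lambda).
\end{equation}

\step{Part 2: The function $f$.} We tilt the barriers of \cite{SY}. Let $r=(|x|^2+(v\cdot x)^2)^{1/2}$ and $\Lambda'=2\Lambda\sqrt{1+|v|^2}$. Let $\gamma(r)$ be smooth and nondecreasing, equal to a small constant $\gamma_0>0$ for $r\leq\Lambda'$ and to $n-\frac32$ for $r\geq2\Lambda'$. For $r>r_0$ define $\beta>0$ and $b$ by
$$\frac\beta{\sqrt{1+\beta^2}}=\exp\left(-\int_{r_0}^r\gamma(s)\frac{ds}s\right),\qquad b(r)=\int_r^\infty\beta.$$
Then $-r\beta'=\gamma\beta(1+\beta^2)$, and $b$ is continuous at $r_0$ with slope $-\infty$ there. For $F=v\cdot x+b(r)$, and $\bar g$, $W$ formed from $F$,
\begin{equation}
\label{eqn_barrier}
\Theta[F]=\frac\beta{rW}\Big(\gamma(1+\beta^2)|dr|_{\bar g}^2-r\,\bar g^{jl}\partial_j\partial_lr\Big)+O(r^{-1-\tau}).
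\end{equation}
The last term is absent for $r\geq\Lambda'$.

There are three bounds with constants depending only on $n$ and $v$. Clearly $W\leq C\sqrt{1+\beta^2}$. From $\beta\,dr=d(v\cdot x)-dF$ and $|dF|_{\bar g}\leq1$ we get $(1+\beta^2)|dr|^2_{\bar g}\leq C$. Finally, the matrices $(\bar g^{jl})$ and $(r\partial_j\partial_lr)$ are nonnegative, and each has $n-1\geq2$ eigenvalues bounded away from zero, so $r\bar g^{jl}\partial_j\partial_lr\geq c>0$.

We may therefore fix $\gamma_0\leq\min(\tau,\frac12)$ so that the first term of (\ref{eqn_barrier}) is at most $-cr^{-1}(r_0/r)^{\gamma_0}$ for $r\leq\Lambda'$. Then we fix $r_0$, independent of $\Lambda$, so large that the error is at most half of this in size. For $r\geq\Lambda'$ we have $\beta=o(1)$, and the bracket in (\ref{eqn_barrier}) equals $\gamma-(n-1)+o(1)<0$. Thus $\Theta[F]$ has a negative upper bound on $M(L)\cap\{r>r_0\}$. In the same way, $\Theta[v\cdot x-b]$ has a positive lower bound there.

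Solve $\Theta[f]=tf$ on $M(L)$ with $f=v\cdot x$ on $S_L$. For small $t$ we have $\Theta[F]<tF$, so $f-F$ has no positive interior maximum. The infinite slope of $b$ excludes a maximum on $\{r=r_0\}$. Arguing likewise from below, we find
$$|f-v\cdot x|\leq b(r)\qquad\text{for }r\geq r_0.$$
For $|x|\geq\Lambda/2$ we have $b\leq C\Lambda^{1-\gamma_0}$ and $b\leq C_\Lambda|x|^{5/2-n}$. Apply the gradient estimate, and then the H\"older estimate for the gradient \cite[Theorem 13.6]{GT}, on balls of radius comparable to $|x|$ rescaled to unit size. With interpolation this gives
\begin{equation}
\label{eqn_slope}
|\partial f|\leq C\ \text{ for }\Lambda\leq|x|\leq L/2,\qquad\partial f=v+o(1)\ \text{ on }\mathcal R.
\end{equation}
Near $\{L/4\leq|x|\leq L/2\}$ we have $\bar g^{jl}\partial_j\partial_l(f-v\cdot x)=tWf$. For small $t$, Schauder estimates give $|\partial^j(f-v\cdot x)|\leq C_\Lambda L^{5/2-n-j}$ on this annulus for $j\leq3$. Cut off $f-v\cdot x$ across the annulus, and extend $f$ by $v\cdot x$.

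On $M(L/4)$ we still have $\Theta=tf$, so $\cD\geq-C_0t|f|$ with $C_0=2\sup|\tr k'|$. On the annulus $\cD\geq-C_\Lambda L^{-n-1/2}$, and beyond it $\cD=0$. For $L$ large and $t$ small it follows that
\begin{equation}
\label{eqn_D}
\cD\geq-|x|^{-n-1/4}\qquad\text{outside }M(\Lambda).
\end{equation}

\step{Part 3: A quadratic form.} Choose a smooth function $\sigma_*$ on $\R$, independent of $t$, that has bounded derivative, vanishes near $0$, and satisfies $\frac12\sigma_*(s)^2\geq C_0|s|-\vartheta$. Let $\sigma=\sigma_*(tf)$ on $M(\Lambda)$ and $\sigma=0$ elsewhere. For small $t$ this function is smooth, and $2|d\sigma|_{\bar g}<\vartheta$ because $|df|_{\bar g}\leq1$. Let $\zeta>0$ be smooth, with $\zeta=\vartheta$ on $M(\Lambda)$, $\zeta\leq|x|^{-n-1}$ elsewhere, and $\zeta=e^{-|x|}$ near infinity.

Let $\dot H^1$ be the completion of the compactly supported functions in the Dirichlet norm. For $u\in1+\dot H^1$ define
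$$\cF(u)=\int_M\left(4|du|_{\bar g}^2+(\Scal_{\bar g}+\sigma^2-\zeta)u^2\right)dV_{\bar g}.$$
We claim that, uniformly in $u$,
\begin{equation}
\label{eqn_coercive}
\cF(u)\geq\frac14\cE(u)+2\int_{M(\Lambda)}\rho u^2dV_g-2c_ne(v)-o(1).
\end{equation}

Write $\cE=\cE(u)$ and insert (\ref{eqn_SY}). The form $X$ has compact support, so
$$\int(2|X|^2-2\Div X)u^2\geq-2\int|du|^2,$$
everything being taken with respect to $\bar g$. On $M(\Lambda)$ we use (\ref{eqn_strict}) and $\cD+\frac12\sigma^2-\zeta\geq-2\vartheta$. Outside $M(\Lambda)$ the metric $\bar g$ is uniformly equivalent to $\delta$, and we use (\ref{eqn_D}) with Hardy's inequality $\int_{|x|\geq\Lambda}|x|^{-2}(u-1)^2dx\leq C\cE$. The outcome is
\begin{equation}
\label{eqn_T}
\cF(u)\geq\frac12\cE+2\int_{M(\Lambda)}\rho u^2dV_g+2\int_{\mathcal R}(\mu',J')\cdot u^2Y\,dx-o(1)(1+\cE),
\end{equation}
where $Y=\sqrt{\det g'}\,(W,-\nabla f)$ is regarded as a map to $\R^{n+1}$.

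By (\ref{eqn_slope}), on $\mathcal R$ we have $Y=Y_\infty+o(1)$ with $Y_\infty=(\sqrt{1+|v|^2},-v)$, and $|\partial Y|\leq C(|B|+\Lambda^{-1-\tau})$. Hardy's inequality gives $\int_{\mathcal R}(u-1)^2\leq C\Lambda^2\cE$, and hence $\int_{\mathcal R}|\partial(uY)|^2\leq C(1+\cE)$. Let $Y_0$ be the mean of $uY$ over $\mathcal R$. Then $|Y_0-Y_\infty|\leq o(1)(1+\cE)$. From
$$u^2Y-Y_0=(uY-Y_0)+(u-1)Y+(u-1)^2Y$$
and the Poincar\'e inequality we obtain
$$\int_{\mathcal R}|u^2Y-Y_0|\,dx\leq C\Lambda^{\frac n2+1}(1+\cE).$$
Since $\tau>\frac{n-2}2$, (\ref{eqn_ring}) shows that the integral over $\mathcal R$ in (\ref{eqn_T}) equals $-c_ne(v)+o(1)(1+\cE)$. This proves (\ref{eqn_coercive}).

\step{Part 4: The conformal factor.} By (\ref{eqn_coercive}), minimizing sequences for $\cF$ are bounded in $1+\dot H^1$. The potential decays exponentially, so a minimizer $u$ exists. Replacing $u$ by $|u|$ and using the strong maximum principle, we may take $u$ to be a smooth positive solution of $4\Delta_{\bar g}u=(\Scal_{\bar g}+\sigma^2-\zeta)u$. Since $\zeta>2|d\sigma|_{\bar g}$, (\ref{eqn_trace}) shows that $(\hat g,\hat k)$ obeys the DEC strictly.

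After a linear change of coordinates, $\bar g=\delta$ near infinity, and $u=1+A|x|^{2-n}+O(|x|^{1-n})$ with all derivatives. Thus $(\hat g,\hat k)$ is asymptotically flat with zero momentum, and $\hat E=\frac{2(n-2)}{n-1}A$. Theorem \ref{thm_PET} gives $\hat E\geq0$. Integrating by parts,
$$\cF(u)=-4(n-2)\omega A=-2c_n\hat E.$$
As $\rho$ is integrable, (\ref{eqn_coercive}) gives (\ref{eqn_jang}) once $\Lambda$ is large enough for all $v\in\mathcal S$.
\end{proof}

\subsection{Choosing the region $Z$}
We apply Proposition \ref{prop_jang} twice. The first application produces the rest mass integral. The second produces coordinates, and with them a Sobolev inequality.

\begin{proof}[Proof of Theorem \ref{thm_rest}]
Here all constants depend only on $n$. Choose $v$ with $e(v)<m'$. Proposition \ref{prop_jang} gives $u_0$, $\sigma_0$, a metric $\bar g_0\geq\frac12g$, and data $(\hat g,\hat k)$, with
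\begin{equation}
\label{eqn_first}
\hat E\leq m',\qquad\cE(u_0)\leq Cm',\qquad\int_M\rho\min(u_0,1)^2dV_g\leq c_nm'.
\end{equation}
Apply the proposition to $(\hat g,\hat k)$, with $\mathcal S$ the standard basis of $\R^n$. Each of these slopes has $e=\sqrt2\hat E$. We obtain data $(g',k')$ and, for $1\leq j\leq n$, objects $f_j$, $u_j$, $\bar g_j$, $B_j$ with $\cE(u_j)\leq Cm'$.

Let $\Xi$ be the vector-valued function whose components are $u_j-1$ for $0\leq j\leq n$ and $g'(\nabla f_j,\nabla f_l)-\delta_{jl}$ for $1\leq j,l\leq n$. It tends to zero at infinity. On $\Omega=\{|\Xi|<\epsilon\}$ the map $F=(f_1,\dots,f_n)$ is a local diffeomorphism, and the metrics $F^*\delta$, $g'$, $\hat g$, $\bar g_0,\dots,\bar g_n$ are uniformly equivalent. We measure with $g'$. On $\Omega$ we also have $|\nabla^2f_j|\leq C(|B_j|+|\sigma_0|)$. Therefore
\begin{equation}
\label{eqn_Xi}
\int_\Omega|d\Xi|^2\leq Cm'.
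\end{equation}

For $0\leq\psi\in C_c^1(\Omega)$, the function $\psi_*(y)=\sum_{F(x)=y}\psi(x)$ belongs to $C_c^1(\R^n)$. The area formula and the Euclidean Sobolev inequality give
$$\|\psi\|_{L^{n/(n-1)}}\leq C\|\psi_*\|_{L^{n/(n-1)}}\leq C\|d\psi_*\|_{L^1}\leq C\|d\psi\|_{L^1}.$$
Applying this to a power of $\psi$ yields $\|\psi\|_{L^{2n/(n-2)}}\leq C\|d\psi\|_{L^2}$. Take $\psi=\psi_0(|\Xi|/\epsilon)$, where $0\leq\psi_0\in C_c^\infty(0,1)$ equals $1$ on $[\frac13,\frac23]$. By (\ref{eqn_Xi}), the set $\{\epsilon/3\leq|\Xi|\leq2\epsilon/3\}$ has volume at most $C(m'/\epsilon^2)^{n/(n-2)}$. The coarea formula and the Cauchy--Schwarz inequality now give a regular value $s\in[\epsilon/3,2\epsilon/3]$ of $|\Xi|$ with
$$\big|\{|\Xi|=s\}\big|\leq\frac C\epsilon\left(\frac{m'}{\epsilon^2}\right)^{\frac n{2(n-2)}}\sqrt{m'}=C\left(\frac{m'}{\epsilon^2}\right)^{\frac{n-1}{n-2}}.$$
Let $Z=\{|\Xi|\geq s\}$. Since $g\leq2\bar g_0\leq Cg'$ on $\Omega$, the area bound also holds for $g$. Outside $Z$ we have $u_0\geq1-\epsilon$, so (\ref{eqn_first}) completes the proof.
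\end{proof}

\section{Trading the mass of a limit for matter}
\label{sec_fill}
It remains to prove Proposition \ref{prop_fill}, whose hypotheses are in force throughout this section. We have no control on the derivatives of $g_i$, so we cannot interpolate between $g_i$ and another metric. Instead we change $g_i$ only conformally, and replace the inside of a large sphere by a reflected copy of part of its outside. This kind of fill-in comes from the doubling arguments of Bray \cite{Br} and of Hirsch and Miao \cite{HM}. We design the deformation on the smooth limit and then transfer it to $M_i$.

\subsection{Transferring a deformation from the limit}
Let $(g,k)$ be given. Consider a function $0\leq\chi\leq1$, a symmetric $2$-tensor $\varpi$, and a function $\rho_0\geq0$, all smooth. Define $K$, $U$ and $Y$ by
$$K-(\tr K)g=\chi\pi+\varpi,\qquad U=\tfrac12|Q(K)-Q(k)|,\qquad Y=\pi(\nabla\chi)+\Div\varpi,$$
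so that $\mu(g,K)\geq\mu-U$ and $J(g,K)=\chi J+Y$. For $w>0$ put
$$\cG(w)=-a\Delta w-Uw-\sqrt{|wY+aK(\nabla w)|^2+\rho_0^2w^2}.$$
Suppose that $(g,k)$ obeys the DEC. By (\ref{eqn_conf}) and the reverse triangle inequality, the data $(w^{4/(n-2)}g,w^{2/(n-2)}K)$ then satisfy
\begin{equation}
\label{eqn_G}
\tilde\mu\geq|\tilde J|\quad\text{and}\quad\tilde\rho\geq w^{-\frac4{n-2}}\rho_0\qquad\text{wherever }\cG(w)\geq0,
\end{equation}
and the DEC is strict wherever $\cG(w)>0$.

\begin{lemma}
\label{lemma_transfer}
Let $D$ be a compact coordinate annulus in $N$. Suppose that $w>0$ is smooth and $\cG(w)>0$ on $D$, where $\cG$ is formed from $(h,\kappa,\chi,\varpi,\rho_0)$. For large $i$ there are smooth tensors $\varpi_i$, supported in the support of $\varpi$, and smooth functions $w_i$ converging uniformly to $w$, such that $\cG_i(w_i)>0$ on $D$. Here $\cG_i$ is formed from $(g_i,k_i,\chi,\varpi_i,\rho_0)$.
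\end{lemma}

\begin{proof}
For $y\in C^\infty(D)$, let $y_{(i)}$ solve $\Delta_{g_i}y_{(i)}=\Delta_hy$ with the boundary values of $y$. For $1<s<\infty$, the operator $\partial_j(\sqrt{\det h}\,h^{jl}\partial_l)$ is an isomorphism $W_0^{1,s}\to W^{-1,s}$, and the corresponding operators for $g_i$ converge to it in norm. Hence $y_{(i)}\to y$ in $W^{1,s}$ for every $s<\infty$.

For any metric $g$, the polarized stress-energy tensor
$$T_g(y,z)=dy\otimes dz+dz\otimes dy-g(\nabla y,\nabla z)\,g$$
has divergence $\Delta y\,dz+\Delta z\,dy$. Since $n\neq2$, the tensors $T_h(x^j,x^l)$ with $j\leq l$ form a basis of the symmetric tensors at each point. Write $\varpi=\sum c_{jl}T_h(x^j,x^l)$ and define
$$\varpi_i=\sum c_{jl}\,T_{g_i}\big(x^j_{(i)},x^l_{(i)}\big).$$
Then $\varpi_i\to\varpi$ and $\Div_{g_i}\varpi_i\to\Div_h\varpi$ in every $L^s$ with $s<\infty$. It follows that $\cG_i(w_{(i)})\to\cG(w)$ in $L^{p/2}$. Likewise $b_i=U_i+|Y_i|+\rho_0+|K_i|^2$ converges in $L^{p/2}$ to a function bounded by a constant $C>0$.

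It remains to remove an error that is small in $L^{p/2}$. Let $2c=\min\cG(w)$. Choose smooth functions
$$e_i\geq\big(2c-\cG_i(w_{(i)})\big)_++(b_i-C)_+$$
that tend to zero in $L^{p/2}$, and solve $-a\Delta_{g_i}z_i=e_i$ with zero boundary values. Then $z_i\geq0$, and $z_i\to0$ uniformly because $p>n$ \cite[Theorem 8.16]{GT}. Put $\epsilon=\min(1,c/C)$ and $v_i=\epsilon\log(1+4z_i/\epsilon)$. For large $i$,
$$0\leq v_i\leq\epsilon,\qquad-a\Delta_{g_i}v_i\geq2e_i+\frac a\epsilon|\nabla v_i|^2.$$
Since $a\leq4$, we have $a|K_i||\nabla v_i|\leq\frac a\epsilon|\nabla v_i|^2+\epsilon|K_i|^2$. So $w_i=w_{(i)}+v_i$ satisfies
$$\cG_i(w_i)\geq\cG_i(w_{(i)})+2e_i-\epsilon b_i\geq2c+e_i-\epsilon(C+e_i)\geq c.\qedhere$$
\end{proof}

The reflection requires a hypersurface whose mean curvature has a sign. That such hypersurfaces persist under $C^0$ perturbations is an idea of Gromov \cite{G}. We include a proof that covers all dimensions; see \cite{Ma} for the facts about perimeter minimizers.

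\begin{lemma}
\label{lemma_bubble}
Let $S$ be a coordinate sphere whose outward mean curvature for a smooth metric $\check h$ is negative. Suppose that smooth metrics $\check g_i$ converge uniformly to $\check h$ near $S$. Then for large $i$ there is a region, differing from the inside of $S$ only within distance $o(1)$ of $S$, whose boundary $\Sigma_i$ is smooth and has negative outward mean curvature for $\check g_i$.
\end{lemma}

\begin{proof}
Let $d$ be the signed $\check h$-distance to $S$. Work in a collar $\{|d|<2d_0\}$ on which $b=\Delta_{\check h}d-d$ is negative. Let $G_i$ minimize $\operatorname{Per}(G)-\int_Gb$, computed with $\check g_i$, among sets with $\{d<-d_0\}\subset G\subset\{d<d_0\}$. For the metric $\check h$, the divergence theorem applied to $\nabla d$ shows that this functional exceeds its value at $G_\infty=\{d<0\}$ by at least $\int_{G\triangle G_\infty}|d|$. Hence $G_i\to G_\infty$ in $L^1$, with convergence of perimeters and thus of perimeter measures.

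At a point of $\partial G_i$ with $d>0$ we may compare by removing small balls, and at a point with $d<0$ by adding them. As in Lemma \ref{lemma_exposed}, this gives uniform lower volume bounds for $G_i$, respectively its complement, in those balls. So $\sup_{\partial G_i}|d|\to0$. In particular $\partial G_i$ avoids the obstacles, and its regular part is smooth with mean curvature $b<0$.

Suppose that $x_i\in\partial G_i$ is singular for infinitely many $i$. By the regularity theory there is $\epsilon_n>0$ such that singular points have density at least $1+2\epsilon_n$, and a nonempty minimizing boundary in $\R^n$ with density at infinity at most $1+\epsilon_n$ is a hyperplane. Let $\theta_i(r)$ be the density ratio of $\partial G_i$ in $B_r(x_i)$, computed with $\check h$. For large $i$ it exceeds $1+\epsilon_n$ when $r$ is small. By convergence of the perimeter measures, for a small fixed $r_0$,
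$$r_i=\sup\{r\leq r_0:\theta_i(r)>1+\epsilon_n\}\longrightarrow0.$$
Rescale about $x_i$ by $1/r_i$. The rescaled sets have locally bounded perimeter, and locally minimize Euclidean perimeter up to errors that tend to zero. A subsequence therefore converges, together with its perimeter measures, to a minimizer in $\R^n$. The limit has density ratio at most $1+\epsilon_n$ at all radii greater than $1$, and at least $1+\epsilon_n$ in the closed unit ball. This contradicts the choice of $\epsilon_n$.
\end{proof}

\subsection{Two harmonic functions}
From now on $(E,P)$ is the energy-momentum of $N$. The next lemma shows that the reflection removes exactly the energy $E$, up to a small error. Normals $\nu$ point toward infinity.

\begin{lemma}
\label{lemma_harmonic}
For large $\lambda$ there are $h$-harmonic functions
$$\alpha=1+A|x|^{2-n}+o(|x|^{2-n}),\qquad\beta=1-B|x|^{2-n}+o(|x|^{2-n})$$
on $\{|x|\geq\lambda\}$, with gradients $O(|x|^{1-n})$, such that $a\partial_\nu\alpha+H\alpha=0$ and $\beta=0$ on $S_\lambda$. As $\lambda\to\infty$, we have $0\leq\beta\leq1\leq\alpha\leq2+o(1)$, and $\lambda\partial_\nu\beta\to n-2$ uniformly on $S_\lambda$. Both $\lambda^{2-n}A$ and $\lambda^{2-n}B$ tend to $1$, and $B-A\to E$.
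\end{lemma}

\begin{proof}
Rescale $S_\lambda$ to the unit sphere, and write $r=|x|$. Then $h=\delta+\gamma$, where $\gamma$ is $O(\eta)$ in $C^2$ and $\eta=\lambda^{-\tau}$. Let $\beta$ minimize $\int|\nabla\beta|^2$ in $1+\dot H^1$ subject to $\beta=0$ on $S_1$. Let $\alpha$ minimize $\int|\nabla\alpha|^2-\frac1a\int_{S_1}H\alpha^2$ in $1+\dot H^1$ with free boundary values. The second problem is uniformly coercive, because $H/a=\frac{n-2}2+O(\eta)$, while $(n-2)\int_{S_1}\psi^2\leq\int|\partial\psi|^2$ for $\psi\in\dot H^1$ in the Euclidean metric.

The Euclidean minimizers are $1\mp r^{2-n}$. The minimizers for $h$ differ from them by $O(\eta)$ in $\dot H^1$, and hence by $o(1)$ in $C^1$ near $S_1$. The expansions at infinity are standard \cite{Ba}. The two minimum values are $(n-2)\omega B$ and $-(n-2)\omega A$. With the maximum principle, this gives every assertion but the last.

Evaluating the functionals at the Euclidean minimizers changes their values by $O(\eta^2)$. Therefore $B-A=2(I_1-I_2)+O(\eta^2)$, where
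$$I_1=\frac1{(n-2)\omega}\int_{r\geq1}|\nabla r^{2-n}|^2dV_h,\qquad I_2=\frac1{(n-1)\omega}\int_{S_1}H\,dA_h.$$
Let $y(r)$ and $z(r)$ be the averages over $S_r$ of $\gamma_{rr}$ and $(\tr_\delta\gamma-\gamma_{rr})/(n-1)$. The normalized ADM energy integral over $S_r$ is
$$\mathfrak e(r)=\tfrac12r^{n-2}(y-z-rz'),$$
and $\mathfrak e(r)=\lambda^{2-n}(E+o(1))$ uniformly for $r\geq1$. Up to errors $O(\eta^2)$,
\begin{align*}
I_1&=1+\tfrac{n-2}2\int_1^\infty\big((n-1)z-y\big)r^{1-n}dr=1+\tfrac{n-2}2z(1)-(n-2)\int_1^\infty\mathfrak e(r)\,r^{3-2n}dr,\\
I_2&=1+\tfrac12\big((n-1)z+z'-y\big)(1)=1+\tfrac{n-2}2z(1)-\mathfrak e(1).
\end{align*}
Since $\eta^2=o(\lambda^{2-n})$, we get $B-A=\lambda^{2-n}(E+o(1))$. Now undo the rescaling.
\end{proof}

\subsection{The surgery}
\begin{proof}[Proof of Proposition \ref{prop_fill}]
Choose $m_1>m_0$ and $\theta>0$ such that
$$E':=E-6\theta>\sqrt{m_1^2+|P|^2}.$$
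In Parts 1 and 2 we work on $(N,h,\kappa)$, and $\pi=\kappa-(\tr\kappa)h$.

\step{Part 1: Cutting off the momentum.} Let $\chi$ be a fixed function of $|x|/R$, rising from $0$ at $|x|=2R$ to $1$ at $|x|=3R$. Let $Y^0_j=\pi_{jl}\partial_l\chi$. Then $\int Y^0dx=c_nP+o(1)$ as $R\to\infty$. The Euclidean divergence $\partial_l\pi_{jl}=J_j+O(|x|^{-2-2\tau})$ is integrable, so $\int_{S_r}\pi(\nu,X)=o(r)$ for every rotation field $X$, and thus $\int Y^0\cdot X\,dx=o(R)$. Hence there is a Euclidean Killing field $X_R$, equal to $P+o(1)$ on $A_R$, such that $V=c_n\phi_RX_R-Y^0$ is $L^2$-orthogonal to all Euclidean Killing fields.

We solve $\partial_l\varpi_{jl}=V_j$ with $\varpi$ symmetric and compactly supported in $A_R$, as is done in gluing constructions for the constraints \cite{MOT}. Bogovskii's theorem \cite[Theorem III.3.3]{Ga} writes a function in $C_c^\infty(A_1)$ of mean zero as the divergence of a field in $C_c^\infty(A_1)$, gaining one derivative in the spaces $W^{j,s}$ with $1<s<\infty$. Use it on the rescaled annulus to solve $\partial_lF_{jl}=V_j$. Orthogonality to rotations says that $F_{jl}-F_{lj}$ has mean zero. So we can also solve $\partial_bG_{jlb}=\frac12(F_{jl}-F_{lj})$ with $G_{jlb}=-G_{ljb}$. Then
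$$\varpi_{jl}=\tfrac12(F_{jl}+F_{lj})+\partial_b(G_{jbl}+G_{lbj})$$
is a solution. Since $|V|+R|\partial V|\leq CR^{-2-\tau}$, taking $s>n$ gives $|\varpi|+R|\partial\varpi|\leq CR^{-1-\tau}$.

For this $\chi$ and $\varpi$ we have $K=0$ for $|x|\leq R$ and $K=\kappa$ for $|x|\geq4R$. There is $C_1>0$, independent of $R$, such that $|K|\leq C_1|x|^{-1-\tau}$ and
\begin{equation}
\label{eqn_C1}
U,\ \tfrac12|Q(\kappa)|\leq C_1|x|^{-2-2\tau},\qquad|Y|\leq c_n(|P|+o(1))\phi_R+C_1|x|^{-2-2\tau}.
\end{equation}

\step{Part 2: Two conformal factors.} As $2\tau>n-2$, we can fix $C_2$ so that $aC_2\Delta_h|x|^{-2\tau}\geq5C_1|x|^{-2-2\tau}$ for large $|x|$. With $\alpha$ and $\beta$ from Lemma \ref{lemma_harmonic} and $s=\theta\lambda^{2-n}$, let
$$w_\pm^0=\frac{1+s}2\,\alpha\pm\frac{1-s}2\,\beta+s(1-\beta)-C_2|x|^{-2\tau}\qquad\text{on }\{|x|\geq\lambda\}.$$
Note that $\lambda^{-2\tau}=o(s)$. Hence for large $\lambda$ we have $s/2\leq w_-^0\leq w_+^0\leq\frac74$, and on $S_\lambda$,
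\begin{equation}
\label{eqn_match}
w_+^0=w_-^0,\qquad(a\partial_\nu+H)(w_+^0+w_-^0)=-\frac{2s}\lambda\big(n-1+o(1)\big)<0.
\end{equation}
Moreover $w_+^0\to1$ at infinity, and its coefficient of $|x|^{2-n}$ is
\begin{equation}
\label{eqn_coeff}
\tfrac12(A-B)+\tfrac s2(A+3B)=-\tfrac E2+2\theta+o(1)<-\tfrac{E'}2.
\end{equation}
Fix such a $\lambda$. From now on $o(1)$ refers to $R\to\infty$.

Let $z_R$ be the decaying solution of $-a\Delta_\delta z_R=c_n\phi_R$ on $\R^n$. It is $O(R^{2-n})$, is constant for $|x|\leq R$, and equals $\frac12|x|^{2-n}$ for $|x|\geq4R$. Put
$$w_+=w_+^0+E'z_R,\qquad w_-=w_-^0+E'z_R(0).$$
For large $R$ these functions lie between $s/2$ and $2$, and the equality and the strict inequality in (\ref{eqn_match}) hold for them. For $|x|\geq R$ we have $w_+=1+o(1)$, and both $K(\nabla w_+)$ and $(\Delta_h-\Delta_\delta)z_R$ are $O(|x|^{-n-\tau})=o(1)|x|^{-2-2\tau}$. These two terms vanish for $|x|\leq R$.

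Let $\cG^+$ be formed with the $\chi$ and $\varpi$ of Part 1 and $\rho_0=c_nm_1\phi_R$. Let $\cG^-$ be formed with $\chi=0$, $\varpi=0$ and $\rho_0=C_1|x|^{-2-2\tau}$. By (\ref{eqn_C1}),
\begin{align*}
\cG^+(w_+)&\geq c_n\Big(E'-\sqrt{m_1^2+|P|^2}-o(1)\Big)\phi_R+(C_1-o(1))|x|^{-2-2\tau}>0,\\
\cG^-(w_-)&\geq C_1|x|^{-2-2\tau}>0.
\end{align*}
Extend $w_\pm$ smoothly to $\{|x|\geq\lambda'\}$, with $\lambda'<\lambda$ so close to $\lambda$ that $w_\pm$ and $\cG^\pm(w_\pm)$ stay positive.

By (\ref{eqn_coeff}), $w_+$ tends to $1$ from below. So we can choose $R_1>4R$ and $t_1,t_2$ such that, for all sufficiently large $R_*$,
\begin{equation}
\label{eqn_levels}
\max_{S_{R_1}}w_+<t_1<t_2<\min_{S_{R_*}}w_+.
\end{equation}
One more lower bound for $R_*$, independent of $i$, will appear in Part 4.

\step{Part 3: Joining two sheets.} Apply Lemma \ref{lemma_transfer} on $D=\{\lambda'\leq|x|\leq R_*\}$ to obtain functions $w_{\pm,i}\to w_\pm$ with $\cG_i^\pm(w_{\pm,i})>0$. We must adjust them so that they agree on a suitable hypersurface.

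Let $\xi$ be $h$-harmonic on $\{\lambda'\leq|x|\leq2\lambda\}$, equal to $2$ on $S_{2\lambda}$, and equal on $S_{\lambda'}$ to a constant so negative that $\xi<-2$ on $S_\lambda$. Let $\xi_i$ be $g_i$-harmonic with the same boundary values, so that $\xi_i\to\xi$ uniformly. Fix $\epsilon>0$ so small that $\epsilon(|\xi|+2)<w_\pm$ and that $S_\lambda$ has negative mean curvature for $(w_++w_-+2\epsilon\xi)^{4/(n-2)}h$. This is possible by (\ref{eqn_match}). Lemma \ref{lemma_bubble} gives smooth hypersurfaces $\Sigma_i$ approaching $S_\lambda$ on which, with respect to $g_i$,
\begin{equation}
\label{eqn_concave}
(a\partial_\nu+H)(w_{+,i}+w_{-,i}+2\epsilon\xi_i)<0.
\end{equation}
Let $D_i$ be the closure of the component of $D\sm\Sigma_i$ that contains $S_{R_*}$. Discard any components of $\Sigma_i$ that do not bound $D_i$.

Let $\zeta_i$ be $g_i$-harmonic on $D_i\cap\{|x|\leq2\lambda\}$, equal to $(w_{-,i}-w_{+,i})/2\epsilon$ on $\Sigma_i$ and to $0$ on $S_{2\lambda}$. By the maximum principle, $\zeta_i\to0$ uniformly. Let $\Psi\leq0$ be smooth and concave, with $\Psi(t)=t$ for $t\leq-1$ and $\Psi(t)=0$ for $t\geq1$. Define positive smooth functions on $D_i$ by
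$$\hat w_{\pm,i}=w_{\pm,i}+\epsilon\,\Psi(\xi_i\pm\zeta_i),$$
where the last term is extended by zero beyond $S_{2\lambda}$. That term is nonpositive and superharmonic, and it is supported where $K_i=0$ and $Y_i=0$. So $\cG_i^\pm(\hat w_{\pm,i})>0$.

By (\ref{eqn_G}) we obtain two data sets on $D_i$ that obey the DEC strictly. Call them the plus sheet and the minus sheet. The minus sheet is time-symmetric, and so is the plus sheet for $|x|\leq R$. On $\Sigma_i$ we have $\hat w_{+,i}=\hat w_{-,i}$, and near $\Sigma_i$ their sum is the function in (\ref{eqn_concave}). Thus the two sheets induce the same metric on $\Sigma_i$, have positive scalar curvature near it, and have mean curvatures, with respect to their outward normals $-\nu$, whose sum is positive. Glue them along $\Sigma_i$. Under these conditions the glued metric can be smoothed in an arbitrarily small neighborhood of $\Sigma_i$, keeping the scalar curvature positive \cite[Theorem 5]{BMN}.

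\step{Part 4: Closing the minus sheet.} There is $c>0$, independent of $R_*$, such that for large $i$ the metric $g^-$ of the minus sheet satisfies $g^-\geq c\delta$ for $|x|\geq3\lambda$ and, by (\ref{eqn_G}), $\Scal\geq c$ for $3\lambda\leq|x|\leq4\lambda$. We use this to build a shield in the sense of \cite{LUY}. Let
$$\sigma=\frac{C_3\,\chi_0}{R_2-|x|}\qquad\text{for }|x|<R_2,$$
where the radial function $\chi_0$ rises from $0$ at $3\lambda$ to $1$ at $4\lambda$. Choose $C_3$ so large that $8|d\sigma|\leq\sigma^2$ for $|x|\geq4\lambda$. Then choose $R_2$ so large that $2|d\sigma|\leq c$ for $3\lambda\leq|x|\leq4\lambda$. These choices depend only on $c$ and $\lambda$. We require $R_*>R_2$.

Attach a ball to the boundary sphere $S_{R_*}$ of the minus sheet, and extend $g^-$ over it arbitrarily. For a large number $T$, compose $\sigma$ with a smooth function that has slope in $[0,1]$, is the identity on $[0,T]$, and is constant on $[2T,\infty)$. Extend the result $\sigma_T$ by that constant over the rest of the sheet and the ball. If $T$ is large enough, depending on $i$, then $\Scal+\sigma_T^2-2|d\sigma_T|\geq0$ on the capped sheet. By (\ref{eqn_trace}) with $u=1$, the data $(g^-,\frac{\sigma_T}{n-1}g^-)$ obey the DEC.

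\step{Part 5: Rejoining $M_i$.} We finish with Lohkamp's truncation \cite{Lo}. On the portion $\{R_1\leq|x|\leq R_*\}$ of the plus sheet we have $K_i=k_i$ and $\rho_0=0$, so the condition $\cG_i^+(w)\geq0$ reads $-\Delta w\geq|k_i(\nabla w)|$. It is preserved when $w$ is composed with a concave nondecreasing function. Compose $w_{+,i}$ on this portion with a smooth such function that is the identity on $(-\infty,t_1]$ and equals a constant $t_*\in[t_1,t_2]$ on $[t_2,\infty)$. By (\ref{eqn_levels}), for large $i$ the conformal factor is unchanged near $S_{R_1}$ and equals $t_*$ near $S_{R_*}$.

Rescale all the new data by the constant conformal factor $1/t_*$. They now agree with $(g_i,k_i)$ near $S_{R_*}$, so they extend by the original data to the rest of $M_i$. This gives (i). On $\{R\leq|x|\leq R_*\}$ the final conformal factor is as close to $1$ as we wish when $R$ and then $i$ are large. This gives (ii). Since $m_1>m_0$, it also gives (iii), by (\ref{eqn_G}).
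\end{proof}

The assumption $p>n$ was used only in the pointwise estimate at the end of Lemma \ref{lemma_transfer}. We do not know whether Theorem \ref{thm_main} holds when the second fundamental forms converge only in $L^2$.

\end{document}
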